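# The capacity of the noncoherent MIMO block-fading channel, to first order, in every regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of the Rayleigh block-fading MIMO channel without channel state information, up to a factor that tends to 1 as the coherence length grows. The convergence is uniform in the SNR and in the numbers of transmit and receive antennas. When the number of usable streams is small compared with the coherence length, the capacity is a one-variable maximum of an elementary function. Otherwise it is a maximum of an expected log-discriminant, whose large-system limit is a free-entropy formula. For every coherence length $L\ge2$ we also determine the capacity up to a universal constant factor.

## 1. The problem and previous results

The channel is
$$Y=HX+Z,\qquad X\in\mathbb C^{M\times L},\quad Y\in\mathbb C^{N\times L}.$$
The matrices $H$ and $Z$ are independent and *standard Gaussian*, meaning that their entries are i.i.d. $\mathcal{CN}(0,1)$. They are redrawn in every block and are known to neither side. There is no feedback. The capacity at SNR $\rho>0$, in nats per symbol, is
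$$C=\frac1L\sup\{I(X;Y):\ \mathbb E\|X\|_F^2\le\rho L\}.$$
Since $C$ is concave in $\rho$, a wideband channel with $B$ independent subcarriers and total power $P$ has capacity $BC$, evaluated at $\rho=P/B$.

If the receiver knows $H$, the capacity is $C_{\rm coh}=\mathbb E\log\det(I+\frac\rho MHH^*)\ge C$ (Telatar [3]). Determining $C$ has been open since the work of Marzetta and Hochwald [4]. The best previous results are as follows.

* **Extreme SNR with fixed antenna numbers.** High-SNR expansions are due to Zheng and Tse [5] and to Yang, Durisi and Riegler [6]. Low-SNR results are in [7, 8].
* **Bounds at finite SNR.** There are lower bounds from pilots [9], from Gaussian inputs [10], and from a replica calculation for large systems [11]. Devassy et al. [12] give numerically computable upper and lower bounds, and observe that transmitter cooperation gains little.
* **Joint scaling for $M=1$.** Extending [2], Gómez-Cuba [1] showed that for $B=N^\epsilon$ and $L=N^\tau$ the wideband capacity has exponent $\min(\epsilon,\frac{1+\tau}2,1)$ in $N$, and that pilots attain this exponent. That paper leaves open the MIMO case and any comparison finer than exponents.

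To my knowledge, no earlier result gives the leading constant at general SNR when $N$ is comparable to or larger than $L$.

## 2. Results

Put
$$c=\frac LN,\qquad \beta=\sqrt c,\qquad s=\rho\sqrt{NL}=\frac{\rho L}{\beta},\qquad \ell=\frac1L\log^+\frac1s,\qquad \Lambda=\min\{M,N,s\}.$$
The number $\beta$ is the Baik–Ben Arous–Péché threshold [13]: the energy above which one stream creates an outlier in the spectrum of $Y^*Y$. Thus $s$ is the number of such streams that the energy of a block can pay for.

In asymptotic statements, $M,N,\rho$ may depend arbitrarily on $L$. Constants in $\lesssim$ and $\asymp$ are universal.

### A closed form

Define $d(a)=(a-\log(1+a))/c$ and
$$\iota(a)=\begin{cases}d(a),&0\le a\le\beta,\\[2pt] \log\dfrac{a(a+c)}{c(1+a)}+\dfrac1a-\dfrac1c\log\Big(1+\dfrac ca\Big),&a\ge\beta.\end{cases}$$
Set
$$j(a)=\min\{d(a),\ \iota(a)+\ell\},\qquad C_*=\max_{0<m\le M}\ m\,j(\rho L/m),$$
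where $m$ ranges over real numbers.

**Theorem 1.** If $L\to\infty$ and $\Lambda=o(L)$, then
$$C\sim\min\{C_{\rm coh},C_*\}.$$
More precisely, $C\sim C_{\rm coh}$ if $N/L\to0$, and $C\sim C_*$ if $\liminf N/L>0$. The same formulas hold for the sum capacity of $M$ noncooperating single-antenna users of average power $\rho/M$ each, with time sharing allowed.

### A discriminant formula

Let $n=\min(N,L)$ and $\bar n=\max(N,L)$. If $\lambda_1>\dots>\lambda_n$ are the nonzero eigenvalues of $Y^*Y$, put
$$V(Y)=2\sum_{i<j}\log(\lambda_i-\lambda_j)+(\bar n-n+1)\sum_i\log\lambda_i .$$
For $\mathbf a\in[0,\infty)^L$ let $\Sigma_{\mathbf a}=\operatorname{diag}(1+a_i)$. With $G$ an $N\times L$ standard Gaussian matrix, define
$$\Delta(\mathbf a)=\mathbb EV(G\Sigma_{\mathbf a}^{1/2})-\mathbb EV(G)-N\log\det\Sigma_{\mathbf a},\qquad C_\Delta=\frac1L\sup\mathbb E\Delta(\mathbf a).$$
The supremum is over random vectors $\mathbf a$ with at most $M$ nonzero entries and $\mathbb E\sum a_i\le\rho L$.

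**Theorem 2.** For all $M,N,L,\rho$,
$$|C-C_\Delta|\le\frac nL\Big[7+4\log n+\log\big(1+\sqrt{\bar n}\,\log(1+\rho L)\big)\Big].$$
Moreover, $C\sim C_\Delta$ whenever $L\to\infty$ and $\Lambda/\log L\to\infty$.

The ranges of Theorems 1 and 2 overlap, so together they cover every regime.

**Main Theorem.** Let $\widehat C=\min\{C_{\rm coh},C_*\}$ if $\Lambda\le\sqrt L$, and $\widehat C=C_\Delta$ otherwise. Then
$$\lim_{L\to\infty}\ \sup_{M,N\ge1,\ \rho>0}\ \big|\widehat C/C-1\big|=0 .$$

### Every finite block length

**Theorem 3.** Let $K=\min(M,N,L)$ and $\Gamma=\min\{N,\sqrt{NL(1+\ell)}\}$. For all $M,N\ge1$, $L\ge2$ and $\rho>0$,
$$C\asymp K\log(1+\rho\Gamma/K).$$

### The large-system limit

Fix $c\in(0,\infty)$ and let $r=\min(1,1/c)$. Let $\alpha$ be a law on $[0,\infty)$ with finite mean. Suppose that $L/N\to c$ and that the empirical law of $\mathbf a$ converges weakly to $\alpha$. By the Marchenko–Pastur theorem [22], the empirical law of the nonzero eigenvalues of $G\Sigma_{\mathbf a}G^*/N$ then converges to a deterministic law $\nu_\alpha$. Define
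$$\mathcal V(\nu)=r^2\iint\log|x-y|\,d\nu(x)\,d\nu(y)+r\,|1-1/c|\int\log x\,d\nu(x),$$
$$\mathcal D(\alpha)=\mathcal V(\nu_\alpha)-\mathcal V(\nu_{\delta_0})-\frac1c\int\log(1+a)\,d\alpha(a) .$$

**Theorem 4.** Let $L\to\infty$ with $L/N\to c$, $M/L\to\mu\in(0,\infty]$ and $\rho$ fixed. Then $C/L$ converges to the value at $\rho$ of the least concave majorant of
$$\Phi(x)=\sup\Big\{\mathcal D(\alpha):\ \alpha((0,\infty))\le\mu,\ \int a\,d\alpha\le x\Big\}.$$

### Consequences for wideband massive MIMO

Suppose $L\to\infty$, $L=o(N)$, $M=o(L)$ and $\ell\to0$. Suppose also that $\theta=P\sqrt{NL}/(MB)$ stays bounded. For $x\ge1$ we have $\iota(\beta x)\to2\log x+1/(2x^2)$, locally uniformly. Theorem 1, together with Lemma 5(b) below, gives
$$BC\sim P\sqrt{NL}\ \max_{x\ge\max(1,\theta)}\frac{2\log x+1/(2x^2)}{x}.$$

The maximum over $x\ge1$ is about $0.766$, attained at $x\approx2.38$. So the capacity saturates at about $0.766\,P\sqrt{NL}$, and the critical bandwidth is about $P\sqrt{NL}/(2.38M)$. Beyond saturation, more transmit antennas give no first-order gain.

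The optimized pilot rate computed in [1] is asymptotically at most
$$P\sqrt{NL}\,\max_x\frac{\log(1+x^2/4)}x\approx0.402\,P\sqrt{NL}.$$
It has the right exponent, but it is only 53% of the saturated capacity, a loss of 2.8 dB.

Theorem 3 supplies the logarithms that the exponents of [1] omit. For $M=1$ and fixed $P$, the wideband capacity has order $N^\epsilon\log N$ when $\epsilon<\min(1,\frac{1+\tau}2)$. It has order $\sqrt{N\log N}$ when $L\ge2$ is fixed and $\epsilon>\frac12$.

### Scope and credit

For fixed $L$ the results are approximations, namely Theorems 2 and 3. The maximization in Theorem 4 is not solved in closed form.

For a *prescribed* isotropic signal in proportional dimensions, $\iota$ is the known mutual information of the spiked Wishart model; see [14]. Related formulas for prescribed priors of growing rank are in [15, 16]. A capacity theorem needs a converse for all inputs, including those with dependent rows, arbitrary rank and rare bursts of energy. Our main tool for this is Lemma 6, a nonasymptotic interpolation in the spirit of Guerra [17]. Proposition 8 uses a Gaussian bound for spherical integrals in the spirit of [19]. Section 7 uses singular-value coordinates, as do [5, 6].

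## 3. Preliminaries

We use the following published facts.

**(T1) Structure of inputs [4].** Replacing $M$ by $\min(M,L)$ does not change $C$. It suffices to consider inputs $\operatorname{diag}(\sqrt{a_i})\,U$, where $U$ has Haar-distributed orthonormal rows and is independent of $\mathbf a$.

**(T2) I-MMSE [18].** For standard Gaussian $Z'$ and independent square-integrable $X$, the derivative of $I(X;\sqrt rX+Z')$ in $r$ is the minimum mean-square error of estimating $X$.

**(T3) Pilots [9].** Write $R_m(x)$ for $C_{\rm coh}$ with $m$ transmit antennas at SNR $x$. If $m\le M$, $m<L$ and $mb+(L-m)\rho'\le\rho L$, then
$$C\ge\Big(1-\frac mL\Big)R_m\Big(\frac{\rho' b}{1+b+\rho'}\Big).$$
This rate uses orthogonal pilots of energy $b$ and independent data on the antennas.

**(T4) Concentration.** Let $G$ be standard Gaussian with $m$ columns, and let $F\succeq0$ be independent of $G$ with rank at most $k$. Bernstein's inequality and a net argument [20] give, in operator norm,
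$$\|G^*FG-(\operatorname{tr}F)I\|=O_P\big(\|F\|(\sqrt{km}+m)\big).$$

**(T5) White Wishart matrices [21].** Let $G$ be $N\times L'$ standard Gaussian, with $L'\sim L\to\infty$ and $\beta\to\beta_0\in[0,\infty)$. Put $W=(G^*G/N-(1+c)I)/\beta$. Then $\|W\|=O_P(1)$ and $\lambda_{\max}(W)\to2$ in probability. The empirical spectral law of $W$ converges in probability to the law $\pi$ with
$$\int\frac{d\pi(w)}{\theta+1/\theta-w}=\frac1{\theta+\beta_0}\qquad(\theta\ge1).$$
This is a rescaled Marchenko–Pastur law, and is the semicircle law if $\beta_0=0$.

We also need two bounds on $R_m$. With $k=\min(m,N)$,
$$N\int_0^x\frac{dy}{1+y(1+N/m)}\ \le\ R_m(x)\ \le\ k\log(1+xN/k).\tag{1}$$
The upper bound is Jensen's inequality. For the lower bound, a uniformly chosen eigenvalue $\xi$ of $HH^*/m$ has $\mathbb E\xi=1$ and $\mathbb E\xi^2=1+N/m$. Apply Jensen's inequality under the size-biased law to $R_m'(y)=N\mathbb E[\xi/(1+y\xi)]$.

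For $0\le\gamma<1$ put
$$\psi(a,\gamma)=(1-\gamma)(1+a)-1-\log\big((1-\gamma)(1+a)\big).$$
Note that $N\psi(a,0)=Ld(a)$.

**Lemma 5.** Write $\theta=a/\beta$.

(a) The function $\iota$ is $C^1$ and increasing, and $\iota\le j\le d\le\theta^2/2$. For $a\ge\beta$ we have $(1+a)\iota'(a)\le1+2/\beta$.

(b) For $a\ge\beta$,
$$\max\Big\{\frac1{2(1+\beta)},\ \log\frac\theta{1+\beta}\Big\}\le\iota(a)\le2\log\theta+\frac12 .$$

(c) For $a\ge\beta$ and $\gamma=\gamma(a):=\frac{a^2-c}{a(1+a)}$,
$$N\psi(a,\gamma)+L\log(1+\gamma a/c)=L\iota(a).$$

(d) If $a_1,\dots,a_M\ge0$ are random and $\mathbb E\sum a_i\le\rho L$, then $\mathbb E\sum j(a_i)\le C_*$.

*Proof.* For $a\ge\beta$, differentiation gives
$$\iota'(a)=R(a):=\frac{a^3+2a^2-c}{a^2(1+a)(a+c)},\qquad d'(a)-\iota'(a)=\frac{(a^2-c)^2}{c\,a^2(1+a)(a+c)}.$$
Parts (a) and (b) follow from these formulas, from $\frac{x^2}{2(1+x)}\le x-\log(1+x)\le\frac{x^2}2$, and from
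$$\frac{a(a+c)}{c(1+a)}=\frac{\theta(\theta+\beta)}{1+\theta\beta}\in\Big[\frac\theta{1+\beta},\ \theta^2\Big]\qquad(\theta\ge1).$$
Part (c) is a substitution, using $(1-\gamma)(1+a)=1+c/a$.

For (d), note that $C_*=\rho L\max_{a\ge\rho L/M}j(a)/a$, and that $j(a)/a$ increases on $(0,\beta]$. If $s<1$, then $\rho L/M<\beta$. The maximum is then global, and (d) follows.

If $s\ge1$, then $j=\iota$. For $v>0$, the equation $R(a)=v$ reads
$$va^4+(v+vc-1)a^3+(vc-2)a^2+c=0.$$
By Descartes' rule it has at most two positive roots. Since $R(0+)=-\infty$ and $R>0$ on $[\beta,\infty)$, the function $R$ has no local minimum in $(\beta,\infty)$. Also $d'$ is increasing. Hence $\iota$ is first convex and then concave, with $\iota(0)=0$ and sublinear growth. Its least concave majorant is therefore $x\mapsto x\max_{a\ge x}\iota(a)/a$. Jensen's inequality gives (d). ∎

## 4. The converse

Let $\chi_N=(1-\frac1{2\sqrt N})^{-1}\le2$.

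**Lemma 6.** Let $X$ be any square-integrable random input with orthogonal rows $x_i$, and let $a_i=\|x_i\|^2$. For all constants $\gamma_i\in[0,1)$,
$$I(X;Y)\le\chi_N\sum_i\Big[N\,\mathbb E\psi(a_i,\gamma_i)+L\log\big(1+\gamma_i\,\mathbb Ea_i/c\big)\Big].$$

*Proof.* We add receive antennas one at a time while gradually removing a direct Gaussian observation of $X$.

Let $y_1,y_2,\dots$ be conditionally i.i.d. $\mathcal{CN}(0,I+X^*X)$ given $X$, like the rows of $Y$. Put
$$\tilde X_r=\operatorname{diag}(\sqrt{r\gamma_i})\,X+Z',\qquad \mathcal O=(y_1,\dots,y_k,\tilde X_r),\qquad f_k(r)=I(X;\mathcal O).$$
Let $\hat X=\mathbb E[X\mid\mathcal O]$ and $e_i=\mathbb E\|x_i-\hat x_i\|^2$. By (T2), applied conditionally on $y_1,\dots,y_k$,
$$f_k'(r)=\sum_i\gamma_ie_i .$$

Given $\mathcal O$, the vector $y_{k+1}$ has covariance $I+\hat X^*\hat X+E$, where $E\succeq0$ and $\mathbb E\operatorname{tr}E=\sum e_i$. Concavity of $\log\det$ and Hadamard's inequality give
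$$\log\det(I+\hat X^*\hat X+E)\le\sum_i\log(1+\|\hat x_i\|^2)+\operatorname{tr}E .$$
Orthogonality gives $\det(I+X^*X)=\prod(1+a_i)$. Since Gaussians maximize entropy,
$$f_{k+1}(r)-f_k(r)=h(y_{k+1}\mid\mathcal O)-h(y_{k+1}\mid X)\le\sum_i\Big[\mathbb E\log\frac{1+\|\hat x_i\|^2}{1+a_i}+e_i\Big].$$
Now use $\log u\le(1-\gamma_i)u-1-\log(1-\gamma_i)$ at $u=1+\|\hat x_i\|^2$, and use $\mathbb E\|\hat x_i\|^2=\mathbb Ea_i-e_i$. The unknown errors $e_i$ cancel:
$$f_{k+1}(r)-f_k(r)-f_k'(r)\le\sum_i\mathbb E\psi(a_i,\gamma_i).\tag{2}$$

Let $k_\tau$ be Poisson with mean $\tau$, and let $\varphi(\tau)=\mathbb Ef_{k_\tau}(N-\tau)$. Both $f_{k+1}-f_k$ and $f_k'$ lie in $[0,\mathbb E\|X\|_F^2]$, so we may differentiate term by term. By (2), $\varphi'\le\sum_i\mathbb E\psi(a_i,\gamma_i)$. The capacity of the additive Gaussian channel gives
$$\varphi(0)\le\sum_iL\log(1+N\gamma_i\mathbb Ea_i/L).$$

Finally, $k\mapsto f_k(0)$ is nondecreasing and concave, because the $y_k$ are conditionally i.i.d. Also $f_0(0)=0$. Hence
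$$\varphi(N)\ge\mathbb E\min(1,k_N/N)\,f_N(0)\ge\Big(1-\frac1{2\sqrt N}\Big)I(X;Y),$$
where we used $\mathbb E(N-k_N)_+=\frac12\mathbb E|k_N-N|\le\frac12\sqrt N$. ∎

**Proposition 7.** For all $M,N,L,\rho$,
$$C\le\chi_N\Big(1+O\Big(\frac{(1+\beta)\log2L}{L}\Big)\Big)C_* .$$
In particular $C\lesssim C_*$, since $\beta\le\sqrt L$.

*Proof.* The law of $Y$ given $X$ depends only on $X^*X$. We may therefore multiply $X$ on the left by an $X$-dependent unitary and assume that its rows are orthogonal.

Call row $i$ *active* if $\iota(a_i)+\ell<d(a_i)$. This forces $a_i>\beta$. Order the rows so that the active ones come first. Put $\delta=1/(L(1+2/\beta))$, and let $J$ be the list of integers $k_i=\lceil\delta^{-1}\log(1+a_i)\rceil$ for the active rows. Then
$$I(X;Y)\le I(X;Y\mid J)+H(J).$$

Apply Lemma 6 conditionally on $J$. For an inactive row take $\gamma_i=0$, which contributes $L\,\mathbb E[d(a_i)\mid J]$. For an active row take $\gamma_i=\gamma(\bar a_i)$, where $\bar a_i=\mathbb E[a_i\mid J]$. By Lemma 5(c), its contribution is
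$$L\iota(\bar a_i)+N\big(\log(1+\bar a_i)-\mathbb E[\log(1+a_i)\mid J]\big)\le L\,\mathbb E[\iota(a_i)\mid J]+2 .$$
To see the inequality, note that given $J$, the variable $\log(1+a_i)$ lies in an interval of length $\delta$. So $L|\iota(\bar a_i)-\iota(a_i)|\le1$ by Lemma 5(a). The second term is at most $N\delta^2/8\le1$ by Hoeffding's lemma.

To bound $H(J)$, let $p=\min(1,s)/2$. Give the empty list probability $1-p$, and a nonempty list probability $p\prod_i(2k_i(k_i+1))^{-1}$. These probabilities sum to 1, and $\log(1/p)=L\ell+\log2$. Gibbs' inequality gives
$$H(J)\le\min(1,s)+\mathbb E\sum_{\rm active}\big[L\ell+\log(8k_i^2)\big].$$
For an active row, $k_i\le1+a_i/\delta\le3L(1+\beta)a_i/\beta$. By Lemma 5(b),
$$2+\log(8k_i^2)\le2\iota(a_i)+O(\log2L)\le\varepsilon L\,\iota(a_i),\qquad \varepsilon=O\Big(\frac{(1+\beta)\log2L}L\Big).$$

Adding the bounds,
$$I(X;Y)\le\chi_N(1+\varepsilon)L\,\mathbb E\sum_ij(a_i)+\min(1,s).$$
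By Lemma 5(d), the expectation is at most $C_*$. Taking $m=\min(1,s)$ in the definition of $C_*$ shows that $\min(1,s)\le2(1+\beta)C_*$. ∎

## 5. Achievability and proof of Theorem 1

**Proposition 8.** Let $L\to\infty$ with $c$ bounded, $1\le m=o(L)$ and $a\ge\beta$. Let $X$ have $m$ independent rows, each uniform on the sphere of radius $\sqrt a$. Then the information density $i_1=\log\frac{p(Y\mid X)}{p(Y)}$ satisfies
$$i_1\ge(1-o_P(1))\,mL\,\iota(a).$$
Consequently $I(X;Y)\ge(1-o(1))\,mL\,\iota(a)$.

*Proof.* Passing to subsequences, assume that $\beta\to\beta_0$ and $\theta=a/\beta\to\theta_0\in[1,\infty]$. Fix $\varepsilon>0$ and put $t=a/(1+a)$.

*Step 1: a decoding metric.* Write $X=TU$ with $T=(XX^*)^{1/2}$. The matrix $U$ has Haar-distributed orthonormal rows, and $\|T^2/a-I\|=o_P(1)$ by (T4). Let $S=Y^*Y$, let $U'$ be an independent copy of $U$, and set
$$q=\frac{\exp(t\operatorname{tr}USU^*)}{\mathbb E_{U'}\exp(t\operatorname{tr}U'SU'^*)}.$$
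Then $\mathbb E[qe^{-i_1}]=1$. By Markov's inequality, $i_1\ge\log q-O_P(1)$.

*Step 2: a spherical integral bound.* For every $L\times L$ matrix $A\succ0$,
$$\mathbb E\exp(-L\operatorname{tr}U'AU'^*)\le e^{-mL}\,\mathbb E\det(U'AU'^*)^{-L}=e^{-mL}(\det A)^{-m}.\tag{3}$$
The inequality follows from $x\ge1+\log x$. For the equality, let $G$ be $m\times L$ standard Gaussian. Evaluate $\mathbb E\exp(-\operatorname{tr}G(A-I)G^*)$ once directly, and once by first integrating over the positive factor in the polar decomposition of $G$.

*Step 3: the choice of $A$.* In a basis where $U=[I\ \ 0]$ we have $Y=[G_1D\ \ G_2]$. Here $D=(I+T^2)^{1/2}$, and $G_1,G_2$ are standard Gaussian, independent of each other and of $X$. Partition $S$ into blocks accordingly.

We have $\sqrt{m/N}=o(\beta)$ and $\beta(1+a)=O(a)$. So (T4) gives a deterministic $\eta\to0$ such that, with probability tending to 1,
$$S_{11}\succeq\sigma I,\qquad\sigma=N(1+a-\eta a).$$
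Let $\tilde S$ be $S$ with $S_{11}$ replaced by $\sigma I$. On this event $S-\tilde S\succeq0$, so $\operatorname{tr}U'(S-\tilde S)U'^*\le\operatorname{tr}S_{11}-m\sigma$. Put
$$z=\sigma+(1+\varepsilon)L/t,\qquad A=\frac tL(zI-\tilde S).$$
Then $1/q\le e^{(1+\varepsilon)mL}\,\mathbb E_{U'}\exp(-L\operatorname{tr}U'AU'^*)$. If $A\succ0$, inequality (3) yields
$$\log q\ge m\log\det A-\varepsilon mL.\tag{4}$$

*Step 4: positivity and determinant of $A$.* Write $S_{22}=N(1+c+\beta W)$ and $z=N(1+c+\beta\zeta)$. Then
$$\zeta=(1-\eta)\theta+\frac1\theta+\varepsilon\Big(\beta+\frac1\theta\Big),\qquad A_{11}=(1+\varepsilon)I,\qquad A_{22}=\frac\theta{1+a}(\zeta-W).$$
Since $\liminf\zeta>2$, (T5) shows that $A_{22}\succ0$ with probability tending to 1. The Schur complement of $A_{22}$ is
$$(1+\varepsilon)I-\frac{DG_1^*FG_1D}{L(1+a)},\qquad F=aG_2(z-S_{22})^{-1}G_2^* .$$
The nonzero eigenvalues of $F$ are those of $\theta(1+c+\beta W)(\zeta-W)^{-1}$.

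Define
$$u(\theta,\beta)=\log(\theta+\beta)+\frac1{\beta\theta}-\frac1{\beta^2}\log\Big(1+\frac\beta\theta\Big),$$
extended continuously to $\beta=0$. Then $\iota(a)=\log\frac\theta{1+a}+u(\theta,\beta)$. We claim that
$$\|F\|=O_P(1),\qquad\frac{\operatorname{tr}F}L\le1+o_P(1),\qquad\frac{\log\det(\zeta-W)}{L-m}\ge u(\theta,\beta)-o_P(1).\tag{5}$$

Suppose first that $\theta_0<\infty$, and let $\zeta_0=\theta_0+1/\theta_0$. The formula in (T5) gives
$$\int\frac{\theta_0(1+\beta_0^2+\beta_0w)}{\zeta_0-w}\,d\pi(w)=1,\qquad\int\log(\zeta_0-w)\,d\pi(w)=u(\theta_0,\beta_0).$$
The first identity is algebra. The second follows by differentiating in $\theta_0$ and comparing at infinity. Since $\lim\zeta>\zeta_0$, (T5) and monotonicity in $\zeta$ prove (5).

If $\theta_0=\infty$, then $(\zeta-W)/\theta\to I$ in norm, in probability. Also $\operatorname{tr}S_{22}/(NL)\to1$ and $u(\theta,\beta)=\log\theta+o(1)$. So (5) holds in this case too.

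The matrix $F$ is independent of $G_1$ and has rank at most $L$. By (T4), (5) and $\|D\|^2=(1+o_P(1))(1+a)$, the Schur complement is at least $(\varepsilon/2)I$ with probability tending to 1. On that event $A\succ0$, and
$$\log\det A\ge m\log(\varepsilon/2)+(L-m)(\iota(a)-o_P(1)).$$

Insert this in (4). Since $\iota(a)$ is bounded away from 0 and $\varepsilon$ is arbitrary, the first assertion follows. The second follows because $\mathbb Ee^{-i_1}=1$, so that $\mathbb E(i_1)_-\le1$. ∎

### On–off signaling

Take any input $X$ with one nonzero row, of energy $a$, and let $i_1$ be its information density. Let $i_0=\log\frac{p(Y\mid X)}{p_Z(Y)}$, where $p_Z$ is the noise density. The variable $i_0$ is distributed as $a\,\mathrm{Gamma}(N,1)-N\log(1+a)$. It has mean $Ld(a)$ and variance $Na^2$.

Send $X$ with probability $p$ and send $0$ otherwise. The zero input contributes a nonnegative divergence to the mutual information. Dropping it gives
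$$I\ge-p\,\mathbb E\log(e^{-i_0}+pe^{-i_1})\ge p\big(\mathbb E\min\{i_0,\ i_1+\log(1/p)\}-\log2\big).\tag{6}$$

### Proof of Theorem 1

By passing to subsequences, it suffices to treat two cases.

**Case 1: $c$ is bounded.** Then $\min(M,s)=o(L)$. Proposition 7 gives $C\le(1+o(1))C_*$.

Let $m_*$ attain the maximum defining $C_*$, and put $a=\rho L/m_*$. Since $j(a)/a$ increases on $(0,\beta]$, we have $a\ge\beta$. Hence $m_*\le\min(M,s)=o(L)$.

If $s\ge1$, then $j=\iota$. Time-share between $\lfloor m_*\rfloor$ and $\lceil m_*\rceil$ rows of energy $a$, using $m_*$ rows on average. Proposition 8 gives $C\ge(1-o(1))C_*$.

If $s<1$, use one spherical row of energy $a$ with probability $p=m_*\le s$. Then $\log(1/p)\ge L\ell$. The ratio of the standard deviation of $i_0$ to its mean is at most $2/\sqrt N+2/\sqrt L$. Together with Proposition 8, this gives
$$\min\{i_0,\ i_1+\log(1/p)\}\ge(1-o_P(1))Lj(a).$$
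The negative part of this minimum has mean at most 2, and $Lj(a)\to\infty$. So (6) gives $C\ge(1-o(1))C_*$.

Thus $C\sim C_*$. Since $C\le C_{\rm coh}$, we also have $C\sim\min\{C_{\rm coh},C_*\}$.

**Case 2: $c\to\infty$.** Here pilots suffice, as one expects from [8, 9]. Put $\varepsilon=c^{-1/4}$ and $\rho_1=\min(1,\rho)$.

If $s\ge1$, apply (T3) with
$$m=\min\{M,\lceil\rho_1\sqrt{NL}\rceil\}\le2\rho_1\varepsilon^2L,\qquad b=\frac{\varepsilon\rho L}m\ge\frac{\max(1,\rho)}{2\varepsilon},\qquad\rho'=(1-\varepsilon)\rho .$$
By concavity of $R_m$, this gives $C\ge(1-O(\varepsilon))R_m(\rho)$. If $m=M$, then $R_m(\rho)=C_{\rm coh}$. If $m=\lceil\rho_1\sqrt{NL}\rceil$, then $\rho_1N/m\le\varepsilon^2$, and (1) gives
$$R_m(\rho)\ge\frac{N\log(1+\rho)}{1+\varepsilon^2}\ge\frac{C_{\rm coh}}{1+\varepsilon^2}.$$

At $s=1$ this argument shows $C\ge(1-o(1))N\rho$. Time sharing with silence extends that bound to $s<1$, and $N\rho\ge C_{\rm coh}$. Hence $C\sim C_{\rm coh}$ for all $s$.

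It remains to show $C_*\ge(1-o(1))C_{\rm coh}$. Take $a=\max(\rho L/M,c^{3/4})$. Then $\gamma(a)\to1$. Since $\psi\ge0$, Lemma 5(c) gives
$$C_*\ge(1-o(1))\frac{\rho L}a\log(1+a/c).$$
The expression $\frac{\rho L}a\log(1+a/c)$ is either $M\log(1+\rho N/M)$ or $(1-o(1))\rho N$. By (1), both are at least $(1-o(1))C_{\rm coh}$.

**Noncooperating users.** In every scheme above, the rows are independent given the time-sharing schedule. Rotating the roles of the antennas gives each one average power at most $\rho/M$. So all the lower bounds apply to the sum capacity, which is at most $C$. ∎

## 6. Proof of Theorem 3

**Upper bound.** By (T1), assume $M\le L$. If $\Gamma=N$, use $C\le C_{\rm coh}$ and (1).

Otherwise $N>L$, $K=M$ and $\rho\Gamma=s\sqrt{1+\ell}$. We use $C\lesssim C_*$ and the bound
$$j(\beta\theta)\le\min\{\theta^2/2,\ 2\log^+\theta+\tfrac12+\ell\}$$
from Lemma 5.

* If $s\ge1$, this is $\lesssim\log(1+\theta)$. Hence $C_*\lesssim K\log(1+s/K)$.
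* If $s<1$, it is $\lesssim\theta\sqrt{1+\ell}$. Hence $C_*\lesssim\rho\Gamma$, which suffices because $\rho\Gamma\le s\sqrt{1+\log(1/s)}\le1$.

**Lower bound.** Let $\Gamma_0=\min(N,\sqrt{NL})$. If $\rho\Gamma_0\ge1$, apply (T3) with
$$m=\lceil\min(K,\rho\Gamma_0)/2\rceil,\qquad b=\frac{\rho L}{2m},\qquad\rho'=\frac\rho2.$$
We have $m\le\min(K,s,2L/3)$. The effective SNR in (T3) is at least $\rho\min(1,b)/6\ge\rho\Gamma_0/(12N)$. By (1),
$$C\ge\frac m6\log\Big(1+\frac{\rho\Gamma_0}{12m}\Big)\gtrsim K\log(1+\rho\Gamma_0/K).$$
Time sharing with silence extends the last bound to $\rho\Gamma_0<1$.

Now put $v=\min(N,L\ell)$, so that $\Gamma^2\le\Gamma_0^2+Nv$. If $v\le100L$, then $\Gamma\lesssim\Gamma_0$ and we are done.

Otherwise use (6) with a deterministic row of energy $a=\sqrt{v/N}\in[\beta,1]$, and with $p=\rho L/a\le s$. Here
$$i_1=0,\qquad\log(1/p)\ge v,\qquad\mathbb Ei_0\ge v/4,\qquad\operatorname{Var}i_0=v.$$
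Therefore
$$C\ge\frac pL\Big(\frac v4-\sqrt v-\log2\Big)\gtrsim\rho\sqrt{Nv}\gtrsim\rho\Gamma.\qquad∎$$

## 7. Proof of Theorem 2

By (T1), we may assume that $Y$ has the law of $G\Sigma_{\mathbf a}^{1/2}U$, where $G$, $\mathbf a$ and the $L\times L$ Haar unitary $U$ are independent. The density of $Y$ then depends only on its singular values.

Let $\xi_i=\log(\lambda_i/\bar n)$. In the coordinates $\xi$, the Jacobian of the singular value decomposition is a constant times $e^{V}$. Hence $h(Y)=h(\xi)+\mathbb EV(Y)+\text{const}$. Let $\xi^0$ be the vector $\xi$ when $\mathbf a=0$. Subtracting that case, in which the mutual information is zero, gives the exact identity
$$I(X;Y)=\mathbb E\Delta(\mathbf a)+h(\xi)-h(\xi^0).\tag{7}$$

We claim that every admissible law of $\mathbf a$, including $\mathbf a=0$, satisfies
$$-4-\log(n^2\sqrt{\bar n})\ \le\ \frac{h(\xi)}n\ \le\ \log\Big(2e\Big[\frac{3n^2}{\sqrt{\bar n}}+\log(1+\rho L)\Big]\Big).\tag{8}$$
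Since $4+\log(6e)<7$, statements (7) and (8) imply the inequality in Theorem 2.

To prove (8), let $\lambda_i^0$ be the nonzero eigenvalues of $G^*G$, and let $R=\max_i|\lambda_i^0-\bar n|$. We have $\mathbb E\sum_i(\lambda_i^0-\bar n)^2=n^2\bar n$, so $\mathbb ER\le n\sqrt{\bar n}$.

**Upper bound in (8).** The product $\prod\lambda_i^0$ is distributed as a product of independent Gamma variables with shapes $\bar n,\dots,\bar n-n+1$. Since $\mathbb E\log\mathrm{Gamma}(y,1)\ge\log y-1/y$,
$$-\frac1n\mathbb E\sum_i\xi_i^0\le\frac n{\bar n-n+1}\le\frac{n^2}{\bar n}.$$
Also $(\xi_i^0)_+\le R/\bar n$. Hence $\frac1n\sum\mathbb E|\xi_i^0|\le3n^2/\sqrt{\bar n}$.

By the min–max principle, $0\le\xi_i-\xi_i^0\le\log(1+\max_ka_k)$. The right side has mean at most $\log(1+\rho L)$. Now use $h(\xi)\le\sum_i\log(2e\,\mathbb E|\xi_i|)$ and Jensen's inequality.

**Lower bound in (8).** Condition on $\mathbf a$ and on the left and right singular vectors $u_i,v_i$ of $G\Sigma_{\mathbf a}^{1/2}$. This can only decrease the entropy. On the ordered chamber, the conditional density of $\xi$ is
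$$f(\xi)\propto\exp\Big(V-\sum_ig_i\lambda_i\Big),\qquad g_i=v_i^*\Sigma_{\mathbf a}^{-1}v_i\in(0,1].\tag{9}$$
At the realized point, $g_i\lambda_i=\|u_i^*G\|^2\le\bar n+R$.

Let $\omega=1/(n\sqrt{\bar n})$, and consider shifts $w$ with $\omega\ge w_1\ge\dots\ge w_n\ge0$. Replacing $\xi$ by $\xi+w$ preserves the order and does not decrease any gap $\lambda_i-\lambda_j$. It therefore increases $V$ by at least $(\bar n-n)\sum w_i$. Using $e^x-1\le x+x^2$ on $[0,1]$,
$$\log\frac{f(\xi+w)}{f(\xi)}\ge-n\big[(n+2R)\omega+\bar n\omega^2\big].$$
These shifts fill a set of volume $\omega^n/n!$, and $f$ integrates to 1. Hence
$$-\log f(\xi)\ge n\log(\omega/n)-n\big[(n+2R)\omega+\bar n\omega^2\big].$$
The bracket has mean at most 4. This proves (8).

**Relative error.** Let $k=\min(\Lambda,L)=\min(K,s)$, and assume $k\ge1$ and $L\ge2$. Since $\sqrt{\bar n}\log(1+\rho L)\le sL$, the bound just proved gives
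$$|C-C_\Delta|\lesssim\frac nL\big(\log L+\log(1+s/k)\big).$$
Since $\rho\Gamma\ge s\sqrt{n/L}$, Theorem 3 gives $C\gtrsim\frac nL\,k\log(1+s/k)$. Therefore $|C-C_\Delta|/C\lesssim(\log L)/k$. ∎

The Main Theorem follows. Any sequence violating it would have a subsequence with either $\Lambda\le\sqrt L$ or $\Lambda>\sqrt L$ throughout, contradicting Theorem 1 or Theorem 2.

## 8. Proof of Theorem 4

Implicit constants in this section may depend on $c$.

**Step 1: convergence for a fixed energy profile.** Suppose that deterministic vectors $\mathbf a$ have $L^{-1}\sum a_i$ bounded and empirical law converging weakly to $\alpha$. We show that $\Delta(\mathbf a)/L^2\to\mathcal D(\alpha)$.

Put $x_i=\lambda_i/N$. This rescaling cancels between the two $V$ terms of $\Delta$. The empirical law of the $x_i$ converges to $\nu_\alpha$, and its expected first moment is bounded. The moment bounds control all logarithmic tails at infinity, including that of $\log(1+a)$. It remains to handle the singularities at $x_i=0$ and at $x_i=x_j$.

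If $c\ne1$, the singularity at zero is controlled by the inverse Wishart mean:
$$\frac1n\mathbb E\sum_i\frac1{x_i}\le\frac Nn\mathbb E\sum_i\frac1{\lambda_i^0}=\frac N{\bar n-n}=O(1).$$
If $c=1$, the coefficient $\bar n-n+1$ is $o(L)$. The corresponding term is then negligible, because Horn's inequality gives
$$0\le\sum_i\log(\lambda_i/\lambda_i^0)\le\sum_i\log(1+a_i)=O(L).$$

For the diagonal singularity, let $\tilde f$ be the density (9) written in the variables $\lambda$. Shift $\lambda_i$ by $w_i=N\delta(n-i)/n$. Since $\mathbb E[\tilde f(\lambda+w)/\tilde f(\lambda)]\le1$ and $g_i\le1$, Jensen's inequality gives
$$\mathbb E\sum_{i\ne j}\Big[\log\Big(|x_i-x_j|+\frac{\delta|i-j|}n\Big)-\log|x_i-x_j|\Big]\le\delta Nn .$$
For $\eta>0$ we also have
$$\log(|x_i-x_j|+\eta)\le\log\Big(|x_i-x_j|+\frac{\delta|i-j|}n\Big)+\log^+\frac{\eta n}{\delta|i-j|}.$$
The last terms sum to at most $2n^2\eta/\delta$. Taking $\delta=\sqrt\eta$,
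$$0\le\frac1{n^2}\mathbb E\sum_{i\ne j}\big[\log(|x_i-x_j|+\eta)-\log|x_i-x_j|\big]=O(\sqrt\eta).$$
For fixed $\eta$, the regularized average converges to $\iint\log(|x-y|+\eta)\,d\nu_\alpha\,d\nu_\alpha$. Letting $\eta\downarrow0$ completes Step 1, and also shows that $\mathcal D(\alpha)$ is finite.

**Step 2: optimization.** Let $\Phi_L(x)$ be the supremum of $\Delta(\mathbf a)/L^2$ over deterministic $\mathbf a$ with at most $M$ nonzero entries and $\sum a_i\le xL$. Then $\Phi_L(x)\to\Phi(x)$ for every $x\ge0$:

* For the upper bound, the admissible empirical laws are tight, and both constraints pass to weak limits. Apply Step 1.
* For the lower bound, approximate $\alpha$ by its lower quantiles, setting $o(L)$ entries to zero if necessary. Apply Step 1.

Write a hat for the least concave majorant, so that $C_\Delta/L=\hat\Phi_L(\rho)$. Pointwise convergence gives $\liminf\hat\Phi_L(\rho)\ge\hat\Phi(\rho)$.

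Each $\Phi_L$ is nondecreasing. By (1), (7) and (8), $\Phi_L(x)=O(1+\log(1+x))$ uniformly in $L$. Fix $\varepsilon>0$. Use this growth bound for large $x$, and a finite grid of mesh $\varepsilon$ for the remaining $x$. For all large $L$ we obtain
$$\Phi_L(x)\le\hat\Phi(x+\varepsilon)+\varepsilon(1+x)\qquad\text{for all }x\ge0 .$$
The right side is concave, so it also bounds $\hat\Phi_L$. Since $\hat\Phi$ is continuous at $\rho>0$, we get $\hat\Phi_L(\rho)\to\hat\Phi(\rho)$. Finally, $|C-C_\Delta|=O(\log L)$ by Theorem 2. ∎
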